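# A short proof of the global Hilbert expansion for the Vlasov–Maxwell–Landau and non-cutoff Vlasov–Maxwell–Boltzmann systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei, Liu, Xiao and Zhao justified the Hilbert expansion around a small global Euler–Maxwell flow, up to time $\varepsilon^{-1/3}$, for the Landau and non-cutoff Boltzmann operators. We prove both theorems by one short argument, in the original norms. It needs no splitting of velocity space in the energy estimate and no estimates for differentiated local-Maxwellian operators. We also give a new bound on the growth of the Hilbert coefficients, and lower the required expansion order in the Boltzmann case from $k\ge4$ to $k\ge3$.

## 1. Introduction

### 1.1. The theorem

For $x,v\in\mathbb R^3$ consider
$$
\begin{gathered}
\mathcal TF=\varepsilon^{-1}Q(F,F),\qquad \mathcal T=\partial_t+v\cdot\nabla_x-(E+v\times B)\cdot\nabla_v,\\
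\partial_tE-\nabla\times B=4\pi\!\int vF\,dv,\qquad \partial_tB+\nabla\times E=0,\\
\nabla\cdot E=4\pi\Big(1-\int F\,dv\Big),\qquad \nabla\cdot B=0 .
\end{gathered}\tag{1.1}
$$
We treat two collision operators.

**(L)** The Landau–Coulomb operator is
$$Q(G,F)=\nabla_v\cdot\big((\phi*G)\nabla_vF-(\phi*\nabla_vG)F\big),\qquad \phi(z)=|z|^{-1}\big(\mathrm{Id}-z\otimes z/|z|^2\big).$$
Here we set $(\gamma,s)=(-3,1)$, $N=2$, $d=2$.

**(B)** The non-cutoff Boltzmann operator is
$$Q(G,F)=\iint \mathsf B\,(G'_*F'-G_*F)\,d\sigma\,dv_*,\qquad \mathsf B=|v-v_*|^\gamma\,\mathsf b(\cos\vartheta).$$
The kernel is supported in $0<\vartheta\le\pi/2$, where $\sin\vartheta\,\mathsf b\approx\vartheta^{-1-2s}$. We assume $0<s<1$ and $\max(-3,-\frac32-2s)<\gamma<0$. Here we set $N=4$, $d=1$.

Write $\mathcal Q(G,F)=Q(G,F)+Q(F,G)$. The *moments* of $F$ are $\int\psi F\,dv$, $\psi=1,v,|v|^2$. We call $F$ *microscopic* if they vanish. Every $Q(G,F)$ is microscopic, and so is every $v$-derivative of a microscopic function.

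**The background.** As in [17, Proposition 1.1], which follows Ionescu–Pausader [15], we are given a global solution $(\rho,u,\theta,E_0,B_0)$ of the Euler–Maxwell system, with pressure $\rho\theta$, such that $\theta=\frac23\rho^{2/3}$ and $B_0=\nabla\times u$. With $U_0=(\rho-1,u,\theta-\frac23,E_0,B_0)$, it satisfies
$$
\|U_0\|_{H^{N_0}}+(1+t)^{p_0}\|U_0\|_{L^\infty}\le C_0\epsilon_1,\qquad \epsilon_1/C_0\le\theta-\theta_c\le C_0\epsilon_1, \tag{1.2}
$$
where $p_0>1$ and $\theta_c$ are constants. Put
$$M=\rho(2\pi\theta)^{-3/2}e^{-|v-u|^2/2\theta},\qquad \mu=(2\pi\theta_c)^{-3/2}e^{-|v|^2/2\theta_c}.$$
Let $\Pi$ be the orthogonal projection of $L^2(M^{-1}dv)$ onto the span of the $\psi M$, and let $F^\perp=F-\Pi F$.

**The expansion.** Set $F_0=M$, $K_n=E_n+v\times B_n$, and
$$\mathcal N_n=(\partial_t+v\cdot\nabla_x)F_n-\sum_{i+j=n}K_i\cdot\nabla_vF_j .$$
For $1\le n\le 2k-1$ the Hilbert coefficients are defined by
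$$\sum_{i+j=n}Q(F_i,F_j)=\mathcal N_{n-1},\qquad \Pi\mathcal N_n=0, \tag{1.3}$$
and by the order-$\varepsilon^n$ part of Maxwell's equations. Their *data* are the initial values of $E_n,B_n$ and of the moments of $F_n$, subject to the two divergence constraints. Write
$$(F^a,E^a,B^a)=\sum_{n=0}^{2k-1}\varepsilon^n(F_n,E_n,B_n),\qquad (F,E,B)=(F^a,E^a,B^a)+\varepsilon^k(R,e,b),$$
and set $f=R/\sqrt M$, $f^\perp=R^\perp/\sqrt M$, $h=R/\sqrt\mu$.

**The norms.** We use $(\cdot,\cdot)$ and $|\cdot|_2$ for $L^2_v$, and $\|\cdot\|$ for $L^2_{x,v}$ or $L^2_x$. With $\Sigma=\phi*\mu$, the dissipation norms of [9] and [1] are
$$|g|_D^2=\int\Sigma\nabla g\cdot\nabla g+(\Sigma v\cdot v)g^2\quad\text{in (L)},\qquad |g|_D^2=\iiint\mathsf B\big[\mu_*(g'-g)^2+g_*^2(\sqrt{\mu'}-\sqrt\mu)^2\big]\quad\text{in (B)}.$$
We write $\|g\|_D$ for the $L^2_x$ norm of $|g|_D$.

For $\nu=(\alpha,\beta)$ let $Z^\nu=\varepsilon^{|\nu|/2}\partial_x^\alpha\partial_v^\beta$. We write $Z^\alpha$ or $Z^\beta$ when the other index vanishes. Sums over $\nu$ run over $|\nu|\le N$, with $\beta=0$ in case (L). Fix $\ell\ge2$ and put
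$$q(t)=\frac1{8\theta_c\ln(\mathrm e+t)},\qquad Y=-q',\qquad w_\nu=\begin{cases}\langle v\rangle^{\ell-|\nu|}e^{q\langle v\rangle^2}&\text{(L)},\\ e^{q\langle v\rangle}&\text{(B)}.\end{cases}$$
The energy and dissipation are
$$
\begin{aligned}
\mathcal E&=\sum_{|\alpha|\le N}\|Z^\alpha(f,e,b)\|^2+\sum_{\nu:\,\beta\ne0}\|Z^\nu f^\perp\|^2+\varepsilon^{4/3}\sum_\nu\|w_\nu Z^\nu h\|^2,\\
\mathcal D&=\sum_\nu\Big(\varepsilon^{-1}\|Z^\nu f^\perp\|_D^2+\varepsilon^{1/3}\|w_\nu Z^\nu h\|_D^2+\varepsilon^{4/3}Y\|\langle v\rangle^{d/2}w_\nu Z^\nu h\|^2\Big).
\end{aligned}
$$

**Theorem 1.** *In case (L) or (B), let $k\ge3$ and assume (1.2), with $N_0$ sufficiently large and $\epsilon_1$ sufficiently small. Assume that the data of the $n$-th coefficient lie in $H^{N+4k-2n+2}$. Assume also that the data for (1.1) satisfy the constraints, $F(0)\ge0$, and $\mathcal E(0)\lesssim1$.*

*Then for all small $\varepsilon$, system (1.1) has a unique solution on $[0,T]$, $T=\varepsilon^{-1/3}$, with $\sup\mathcal E+\int_0^T\mathcal D<\infty$. It satisfies $F\ge0$,*
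$$\sup_{[0,T]}\mathcal E+\int_0^T\mathcal D\,dt\lesssim\mathcal E(0)+1, \tag{1.4}$$
*and*
$$\sup_{[0,T]}\Big(\sum_\nu\big\|\partial_x^\alpha\partial_v^\beta\big(M^{-1/2}(F-M)\big)\big\|+\|(E-E_0,B-B_0)\|_{H^N}\Big)\lesssim\varepsilon^{2/3}. \tag{1.5}$$

This contains Theorems 1.1 and 1.2 of [17]. The functionals are those of [17], up to bounded factors. In case (B), the definition of $\mathcal D$ printed there omits a factor $\varepsilon$ in the $Y$-term; we use the form derived in its Section 3.4.

### 1.2. Previous work and what is new

Caflisch [3] justified the Hilbert expansion for the cutoff Boltzmann equation using a local and a global Maxwellian. The $L^2$–$L^\infty$ version of this idea [12] was extended to the Vlasov–Poisson–Boltzmann system [11] and the relativistic Vlasov–Maxwell–Boltzmann system [13]. Relativistic Landau models were treated in [20]. Other compressible limits are known for hard-sphere plasmas [6], the non-cutoff equation without fields [4], and rarefaction waves [22]. For the statement above, the only proof we know is that of Lei–Liu–Xiao–Zhao [17].

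We keep their norms, and hence their pairing of an estimate for $f$ with one for $h$. The time-dependent weights go back to [7], and the order-dependent weights to [10]. The following points are new.

1. **No velocity splitting.** In [17], terms that grow in $v$ are handled by cutting velocity space at $\varepsilon$-dependent radii. We instead split the test function into its macroscopic and microscopic parts. The first sees only moments. The second is so strongly damped that one application of Cauchy–Schwarz suffices.

2. **Differentiate before dividing by $\sqrt M$.** We then need only the Leibniz rule for $Q$. The estimates for derivatives of the operators conjugated by $\sqrt M$ disappear. One computation covers all derivatives and both collision operators.

3. **Only unweighted collision estimates are quoted.** The weighted estimates, for which [17] quotes and refines [5, 21], follow from one identity in case (L) and one commutator bound in case (B).

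4. **The coefficients.** The appendix of the arXiv version of [17] asserts $F_n=O((1+t)^n)$. Its induction bounds the microscopic part of $F_{n+1}$ by $(1+t)^n$. However, that part contains $Q(F_i,F_j)$ with $i+j=n+1$, for which the induction hypothesis gives only $(1+t)^{n+1}$. Energy estimates alone give $F_n=O((1+t)^{2n-1})$, which is too weak at $t=\varepsilon^{-1/3}$. Section 5 obtains sufficient bounds from the linear Klein–Gordon Strichartz estimate.

We use no lemma of [17]. Constants are independent of $\varepsilon$ and $t$. Those in Section 2, and those multiplying $\epsilon_1$, are also independent of $\epsilon_1$. Since $N_0$ is large, interpolation in (1.2) gives
$$\|U_0\|_{W^{N+4k+2,\infty}}\lesssim\epsilon_1(1+t)^{-p},\qquad p=(1+p_0)/2>1. \tag{1.6}$$

## 2. Collision estimates

In this section $f,g,h$ are arbitrary functions of $v$. Let $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$. We quote the following standard facts. In both cases ([9, Section 2], [1, Propositions 2.1 and 2.2]),
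$$|\langle v\rangle^{\gamma/2+s}g|_2+|\langle v\rangle^{\gamma/2}g|_{H^s}\lesssim|g|_D\lesssim|\langle v\rangle^{\gamma/2+s}g|_{H^s}, \tag{2.1}$$
$$-(\Gamma(\sqrt\mu,g)+\Gamma(g,\sqrt\mu),g)\gtrsim|g|_D^2\quad\text{if $\sqrt\mu\, g$ is microscopic.} \tag{2.2}$$
In case (B) ([1, Theorem 1.2 and Lemma 2.15], [19, Appendix]), for some $c>0$,
$$
\begin{aligned}
|(\Gamma(f,g),h)|&\lesssim\min\big\{|f|_2|g|_D,\ |f|_D(|g|_2+|g|_D)\big\}\,|h|_D,\\
|(\Gamma(g,\sqrt\mu),h)|&\lesssim|\mu^cg|_2\,|\mu^ch|_2 .
\end{aligned}\tag{2.3}
$$
In case (L), by [9], $|\xi|_\Sigma^2:=\Sigma\xi\cdot\xi\approx\langle v\rangle^{-3}(|\xi|^2+|v\times\xi|^2)$. In case (B), the two-sided bounds on the linearized operator in [1, 8] give
$$|g|_D^2\approx|\langle v\rangle^{\gamma/2+s}g|_2^2+\iint_{\varrho\le1}(\langle v\rangle\langle v'\rangle)^{\frac{\gamma+2s+1}2}\frac{(g'-g)^2}{\varrho^{3+2s}}\,dv\,dv',$$
where $\varrho^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$.

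These descriptions show that $|\cdot|_D$ is stable under bounded translations and dilations of $v$. In particular, up to equivalence it does not depend on the Maxwellian used to define it. They also give
$$|\chi g|_D\lesssim\|\chi\|_{W^{1,\infty}}|g|_D. \tag{2.4}$$

Call $w=\langle v\rangle^me^{q\langle v\rangle^d}$ *admissible* if $0\le q<q_*:=1/(6\theta_c)$, with $0\le m\le\ell$ in case (L) and $m=0$ in case (B). Put
$$[\varphi]=|\langle v\rangle w\varphi|_{H^2},\qquad Lg=-\mu^{-1/2}\mathcal Q(M,\sqrt\mu\, g).$$

**Lemma 2.** *The following hold uniformly over admissible weights.*

(a) $|(\Gamma(f,g),w^2h)|\lesssim|wf|_2|wg|_D|wh|_D$. *In case (L), $|wf|_2$ can be replaced by $|\mu^{1/4}f|_2$.*

(b) $|(\Gamma(\varphi,g),w^2h)|+|(\Gamma(g,\varphi),w^2h)|\lesssim[\varphi]\,|wg|_D|wh|_D$.

(c) $(Lg,w^2g)\ge c|wg|_D^2-C|g\mathbf 1_{|v|\le C}|_2^2$.

(d) *In case (B), $\partial_v^\beta\Gamma(f,g)$ is a Leibniz sum of terms $\Gamma^{\beta_0}(\partial^{\beta_1}f,\partial^{\beta_2}g)$, where $\Gamma^0=\Gamma$ and each $\Gamma^{\beta_0}$ satisfies* (a) *and* (b).

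*Proof.* Since $[(M-\mu)/\sqrt\mu]\lesssim\epsilon_1$, part (b) reduces (c) to the case $M=\mu$. Write $\bar g=wg$ and $\bar h=wh$.

**Case (L).** We have $\nabla\log(w/\sqrt\mu)=\lambda v/\theta_c$, where $\lambda=\frac12+2q\theta_c+m\theta_c\langle v\rangle^{-2}$. With $\mathbf a=\phi*(\sqrt\mu f)$ and $\mathbf b=(\operatorname{div}\phi)*(\sqrt\mu f)$,
$$(\Gamma(f,g),w^2h)=-\int\Big[\mathbf a\Big(\nabla\bar g-\frac{\lambda v}{\theta_c}\bar g\Big)-\mathbf b\bar g\Big]\cdot\Big(\nabla\bar h+\frac{\lambda v}{\theta_c}\bar h\Big). \tag{2.5}$$
The identity $\phi(z)\xi\cdot\xi=|z\times\xi|^2/|z|^3$ gives $\phi(v-v_*)\lesssim\langle v_*\rangle^5(1+|v-v_*|^{-1})\Sigma(v)$. Hence $|\mathbf a\xi\cdot\xi'|\lesssim|\mu^{1/4}f|_2|\xi|_\Sigma|\xi'|_\Sigma$.

Split $\operatorname{div}\phi=-2z/|z|^3$ at $|z|=1$. By Young's inequality, $\mathbf b=\mathbf b_1+\mathbf b_2$ with
$$|\langle v\rangle^2\mathbf b_1|_{L^\infty}+|\langle v\rangle^3\mathbf b_2|_{L^3}\lesssim|\mu^{1/4}f|_2.$$
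Since $|\xi|\lesssim\langle v\rangle^{3/2}|\xi|_\Sigma$ and $|\langle v\rangle^{-3/2}\bar g|_{L^6}\lesssim|\bar g|_D$, Hölder's inequality proves (a). Part (b) follows.

For $f=\sqrt\mu$ we have $\mathbf a=\Sigma$, $\mathbf b=-\Sigma v/\theta_c$ and $\operatorname{div}\mathbf b=-8\pi\mu$. Thus (2.5) gives
$$-(\Gamma(\sqrt\mu,g),w^2g)=\int|\nabla\bar g|_\Sigma^2+\lambda(1-\lambda)\theta_c^{-2}|v|_\Sigma^2\,\bar g^2-4\pi\mu\bar g^2 .$$
For large $|v|$ we have $\frac12\le\lambda\le\frac67$. Also $|(\Gamma(g,\sqrt\mu),w^2g)|\lesssim|\mu^{1/4}g|_2|\bar g|_D$ by (a). This proves (c).

**Case (B).** Put $r=|v-v_*|$ and $\omega=w'/w-1$. Exchanging pre- and post-collisional variables gives
$$\mathcal I:=(\Gamma(f,g),w^2h)-(\Gamma(f,\bar g),\bar h)=\iiint\mathsf B\,f_*\,\bar g\,\omega\sqrt{\mu_*'}\,\bar h'.$$
We claim that
$$|\mathcal I|^2\lesssim|\bar h|_D^2\iint\kappa\,(wf)_*^2\,\bar g^2,\qquad \kappa=\langle v\rangle^s(\langle v\rangle+\langle v_*\rangle)^\gamma+\mathbf 1_{r\le1}\,\mu_*^{1/4}r^{\gamma+2}. \tag{2.6}$$

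With a suitable azimuth $\varpi$ for $\sigma$,
$$|v'|^2=\cos^2\tfrac\vartheta2\,|v|^2+\sin^2\tfrac\vartheta2\,|v_*|^2+\sin\vartheta\,|v\times v_*|\cos\varpi .$$
Hence $\big||v'|-\cos\frac\vartheta2|v|\big|\le\sin\frac\vartheta2|v_*|$. So $\zeta=\langle v'\rangle-\langle v\rangle$ satisfies
$$\zeta\le|v_*|/\sqrt2,\qquad|\zeta|\le\vartheta|v_*|+\vartheta^2|v|,\qquad 2\langle v\rangle\zeta=|v'|^2-|v|^2-\zeta^2 .$$
Now $\omega=e^{q\zeta}-1$ and $1+q|v_*|\lesssim w_*^{1/4}$. Since $\cos\varpi$ has mean zero, we obtain
$$\omega^2\lesssim w_*^2\min(1,\vartheta^2\langle v\rangle),\qquad\Big|\int\omega\,d\varpi\Big|\lesssim w_*\langle v_*\rangle^2\min(1,\vartheta^2\langle v\rangle).$$
Therefore, integrating in $\varpi$ first,
$$\int\mathsf b\,\omega^2d\sigma\lesssim w_*^2\langle v\rangle^s,\qquad\Big|\int\mathsf b\,\omega\,d\sigma\Big|\lesssim w_*\langle v_*\rangle^2\langle v\rangle^s. \tag{2.7}$$
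For $r\le1$, Taylor's formula bounds these two integrals by $Cr^2$ and $Cr$ respectively.

In $\mathcal I$, write $\sqrt{\mu_*'}\bar h'=(\sqrt{\mu_*'}\bar h'-\sqrt{\mu_*}\bar h)+\sqrt{\mu_*}\bar h$. The bracket is at most $(\mu_*^{1/4}+\mu_*'^{1/4})\Lambda$ in absolute value, where
$$\Lambda=\mu_*'^{1/4}|\bar h'-\bar h|+|\bar h|\,|\mu_*'^{1/4}-\mu_*^{1/4}|,\qquad\iiint\mathsf B\Lambda^2\lesssim|\bar h|_D^2.$$
For $r\ge1$ we have $r^\gamma(\mu_*^{1/2}+\mu_*'^{1/2})\lesssim(\langle v\rangle+\langle v_*\rangle)^\gamma$. Cauchy–Schwarz and the first angular integral now give (2.6) for the bracket. For the other term, integrate in $\sigma$ first. Then apply Cauchy–Schwarz, using $\iint r^\gamma\mu_*^{1/2}\langle v\rangle^s\bar h^2\lesssim|\bar h|_D^2$. This proves (2.6).

Since $\gamma+2>-2s$, Hardy's inequality $\int r^{-2s}\chi^2dv\lesssim|\chi|_{H^s}^2$ and (2.1) give $|\mathcal I|\lesssim|wf|_2|\bar g|_D|\bar h|_D$. Estimate (2.6) also gives
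$$|\mathcal I|\lesssim[f]\,|\langle v\rangle^{(\gamma+s)/2}\bar g|_2|\bar h|_D,\qquad|\mathcal I|\lesssim[g]\,|\langle v\rangle^{\gamma/2}wf|_2|\bar h|_D .$$
Together with (2.3) and (2.4), these prove (a) and (b). When $M=\mu$, they also show that
$$|(Lg,w^2g)-(L\bar g,\bar g)|\lesssim|\langle v\rangle^{(\gamma+s)/2}\bar g|_2|\bar g|_D.$$
The weight on the right is of lower order than $\langle v\rangle^{\gamma/2+s}$, so (2.1) and (2.2) give (c).

For (d), translation invariance gives the Leibniz formula with
$$\Gamma^\beta(f,g)=\iint\mathsf B\,(\partial^\beta\sqrt\mu)_*(f_*'g'-f_*g).$$
As $\sqrt\mu$ is a multiple of $\mu*\mu$, we have $\partial^\beta\sqrt\mu=c\int\partial^\beta\mu(y)\,\mu(\cdot-y)\,dy$. The proof of (a) and (b) works with the Gaussian $\mu$ in place of $\sqrt\mu$. Translation by $y$ changes all the norms involved by at most $e^{C\langle y\rangle}$, as one sees by iterating unit translations. Integration in $y$ proves (d). ∎

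By an affine change of $v$, estimate (2.2), and (a) and (b) with $w=1$, also hold with $M$ in place of $\mu$.

## 3. The remainder estimate

Let $\mathcal G$ be the Fréchet space of functions $\Phi(v)$ such that $e^{q\langle v\rangle^d}\mu^{-1/2}\partial_v^\beta\Phi\in L^2$ for all $q<q_*$ and all $\beta$. It contains $M$ and is stable under differentiation and multiplication by polynomials. A bound for a $\mathcal G$-valued function means a bound for each seminorm.

Define the residual $S$ by
$$\varepsilon^kS=\varepsilon^{-1}Q(F^a,F^a)-\big(\partial_t+v\cdot\nabla_x-(E^a+v\times B^a)\cdot\nabla_v\big)F^a .$$
The next proposition is proved in Section 5, independently of Sections 3 and 4.

**Proposition 3.** *The coefficients exist, with each $F_n$ taking values in $\mathcal G$, and $\int S\,dv=0$. On $[0,T]$,*
$$\|(F^a-M,E^a-E_0,B^a-B_0)\|_{H^{N+4}}\lesssim\varepsilon^{2/3},\qquad\Big\|\int\psi S\,dv\Big\|_{H^N}\lesssim\varepsilon^{1/3},\qquad\varepsilon\int_0^T\|S\|_{H^N}^2dt\lesssim1 .$$

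We estimate a linear problem, so that the same estimate also yields existence. Given $(\tilde R,\tilde e,\tilde b)$, use the fields $(E,B)=(E^a,B^a)+\varepsilon^k(\tilde e,\tilde b)$ in $\mathcal T$, and consider
$$
\begin{gathered}
\mathcal TR=\varepsilon^{-1}\mathcal Q(F^a,R)+\varepsilon^{k-1}Q(\tilde R,R)+(e+v\times b)\cdot\nabla_vF^a+S,\\
\partial_te-\nabla\times b=4\pi\!\int vR\,dv,\qquad\partial_tb+\nabla\times e=0 .
\end{gathered}\tag{3.1}
$$
The constraints propagate, so fixed points of this problem are exactly the solutions of (1.1).

Put $R_\alpha=Z^\alpha R$ and
$$y_\nu^\perp=M^{-1/2}Z^\beta(R_\alpha^\perp),\qquad y_\nu=\begin{cases}M^{-1/2}R_\alpha,&\beta=0,\\ y_\nu^\perp,&\beta\ne0.\end{cases}$$
Thus $\sqrt M\,y_\nu^\perp$ is always the microscopic part of $\sqrt M\,y_\nu$. Define
$$A^2=\sum_\nu\|y_\nu\|^2+\frac3{8\pi}\sum_{|\alpha|\le N}\|Z^\alpha(e,b)\|^2,\qquad P^2=\sum_\nu\|y_\nu^\perp\|_D^2,$$
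$$G^2=\sum_\nu\|w_\nu Z^\nu h\|^2,\qquad H^2=\sum_\nu\|w_\nu Z^\nu h\|_D^2,\qquad J^2=\sum_\nu\|\langle v\rangle^{d/2}w_\nu Z^\nu h\|^2,$$
$$\mathsf E=A^2+\varepsilon^{4/3}G^2,\qquad\mathsf D=\varepsilon^{-1}P^2+\varepsilon^{1/3}H^2+\varepsilon^{4/3}YJ^2 .$$

**Proposition 4.** *Suppose that $(\tilde R,\tilde e,\tilde b)$ has $\mathsf E\le\varepsilon^{-1/6}$ on $[0,T]$. Then every solution of (3.1) with $\sup\mathsf E+\int_0^T\mathsf D<\infty$ satisfies*
$$\sup_{[0,T]}\mathsf E+\int_0^T\mathsf D\,dt\lesssim\mathsf E(0)+1 .$$

*Proof.* **Preliminaries.** Since $\Pi$ has finite rank,
$$\|Z^\nu R/\sqrt M\|\lesssim A,\qquad\|Z^\nu R/\sqrt M\|_D\lesssim A+P .$$
By (1.2), $\sqrt{\mu/M}$ has Gaussian decay. Hence (2.4) gives, for every $m$,
$$\|\langle v\rangle^my\|\lesssim G,\qquad\|\langle v\rangle^my\|_D\lesssim H\qquad\text{for }y=y_\nu,\ y_\nu^\perp,\ Z^\nu R/\sqrt M. \tag{3.2}$$

Let $a(t)=(1+t)^{-p}+\varepsilon^{1/3}$ and $\delta=\epsilon_1+\varepsilon^{1/7}$. Then $\int_0^Ta\lesssim1$. On $[0,T]$ we have $Y\gtrsim(1+t)^{-p}+\varepsilon^{1/2}$, so (1.6) and Proposition 3 give
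$$\|(E^a,B^a)\|_{W^{N,\infty}}+\varepsilon\lesssim\min(a,\delta Y). \tag{3.3}$$

For Hilbert-space-valued functions and integers $i,j\ge0$ with $i+j\ge2$, the rescaled Sobolev inequality reads
$$\big\||u_1|\,|u_2|\big\|_{L^2_x}\lesssim\varepsilon^{-3/4}\sum_{|\alpha|\le i}\|Z^\alpha u_1\|\sum_{|\alpha|\le j}\|Z^\alpha u_2\|. \tag{3.4}$$
Consider a Leibniz product of $Z^{\nu_1}(\tilde h,\tilde e,\tilde b)$ and $w_\nu Z^{\nu_2}h$, with $\nu_1+\nu_2=\nu$. The first factor has $N-|\nu_1|$ derivatives to spare, and the second has at least $|\nu_1|$. So (3.4) applies, and $\varepsilon^k(\tilde h,\tilde e,\tilde b)$ and its $Z$-derivatives act like bounded coefficients of size
$$\varepsilon^{k-3/4-2/3-1/12}\le\varepsilon^{3/2}. \tag{3.5}$$
In case (B) this remains true with one more derivative on $h$, provided $\nu_1\neq0$.

**Step 1: the weight $w_\nu/\sqrt\mu$.** With $\varphi=F^a/\sqrt\mu$,
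$$\mathcal Th+\frac{E\cdot v}{2\theta_c}h=\frac{\Gamma(\varphi,h)+\Gamma(h,\varphi)}\varepsilon+\varepsilon^{k-1}\Gamma(\tilde h,h)+\frac{(e+v\times b)\cdot\nabla_vF^a+S}{\sqrt\mu}.$$
Apply $Z^\nu$, multiply by $w_\nu^2Z^\nu h$, integrate, and sum over $\nu$. Since $w_\nu$ is radial,
$$\mathcal T\log w_\nu=-Y\langle v\rangle^d+O(|E|\langle v\rangle).$$
By (3.3) and (3.5), the left side gives $\frac12(G^2)'+(1-O(\delta))YJ^2$, apart from the commutator $[\mathcal T,Z^\nu]h$.

In case (B), the commutator consists of terms $Z^{\nu'}h$ and terms $\varepsilon^{-1/2}Z^{\nu_1}(E+v\times B)\,Z^{\nu'}h$, with $\nu_1\ne0$ and $|\nu'|\le|\nu|$. It contributes $O(G^2+\delta YJ^2)$.

In case (L), put $\mathbf z=(\nabla_vh,v\times\nabla_vh)$. Then $\|\langle v\rangle^{-3/2}w_\alpha Z^\alpha\mathbf z\|\lesssim H$, and the commutator is bounded by the products $|Z^{\alpha_1}(E,B)|\,|Z^{\alpha_2}\mathbf z|$ with $\alpha_1\ne0$. For $j=|\alpha_1|+|\alpha_2|\in\{1,2\}$ and fixed $v$, the Sobolev and Agmon inequalities give
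$$\big\||\partial^{\alpha_1}(\tilde e,\tilde b)|\,|\partial^{\alpha_2}\mathbf z|\big\|_{L^2_x}^2\lesssim\|\nabla_x^2(\tilde e,\tilde b)\|^2\,\|\nabla_x^{j-1}\mathbf z\|_{L^2_x}\|\nabla_x^j\mathbf z\|_{L^2_x}.$$
Writing $w_j$ for the weight of order $j$, we have $\langle v\rangle^{-2}w_j^2=\langle v\rangle^{-3}w_{j-1}w_j$. Rescale, integrate in $v$, and use (3.3) for $(E^a,B^a)$. This gives $\|\langle v\rangle^{-1}w_\alpha[\mathcal T,Z^\alpha]h\|\lesssim\delta YH$, so the contribution is $O(\delta YHJ)$.

On the right side, the main term is $-\varepsilon^{-1}LZ^\nu h$. By Lemma 2(c), it contributes at most $\varepsilon^{-1}(-cH^2+CA^2)$. Every other collision term contains a scaled derivative of $\varphi$ or of the kernel, or $F^a-M$, or $\varepsilon^k\tilde h$. By Lemma 2(a), (b), (d), these terms contribute $O(\varepsilon^{-1/2}H^2)$. The last term contributes $O((A+\|S\|_{H^N})H)$.

Finally, $\gamma+2s>-\frac32$ and
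$$Y\langle v\rangle+\varepsilon^{-1}\langle v\rangle^{-3/2}\ge Y^{3/5}\varepsilon^{-2/5}\gtrsim\varepsilon^{-1/10}.$$
Hence $G^2\lesssim\varepsilon^{1/10}(YJ^2+\varepsilon^{-1}H^2)$. Absorbing the small terms, we obtain
$$(G^2)'+YJ^2+c\,\varepsilon^{-1}H^2\le C\varepsilon^{-1}A^2+C\varepsilon\|S\|_{H^N}^2. \tag{3.6}$$

**Step 2: the weight $1/\sqrt M$.** Apply $Z^\nu$ to (3.1) and use $\mathcal Q(M,\Pi R_\alpha)=0$. This gives
$$\sqrt M\,\mathcal Ty_\nu=\varepsilon^{-1}\mathcal Q(M,\sqrt M\,y_\nu^\perp)+\mathcal C_\nu+\mathcal V_\nu, \tag{3.7}$$
where $\mathcal C_\nu$ collects the remaining collision terms and
$$\mathcal V_\nu=-\tfrac12(\mathcal T\log M)\sqrt M\,y_\nu+[\mathcal T,Z^\nu]R+Z^\nu\big((e+v\times b)\cdot\nabla_vF^a+S\big)-\mathbf 1_{\beta\ne0}\,\mathcal TZ^\beta\Pi R_\alpha .$$
Multiply (3.7) by $y_\nu/\sqrt M$, integrate, and sum over $\nu$.

The collision terms see only $y_\nu^\perp$. By (2.2), the first contributes at most $-c\varepsilon^{-1}P^2$. The terms of $\mathcal C_\nu$ are of three kinds, each estimated by Lemma 2 with $w=1$.

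- The terms $\varepsilon^{-1}\mathcal Q(Z^{\beta_1}M,Z^{\beta_2}(R_\alpha^\perp))$ with $\beta_1\ne0$ contribute $O(\varepsilon^{-1/2}P^2)$.
- In the terms $\varepsilon^{-1}\mathcal Q(\Phi,Z^{\nu_2}R)$, the factor $\Phi$ is either $Z^{\nu_1}(F^a-M)$, or $Z^{\nu_1}M$ with $\alpha_1\ne0$. In both cases $\Phi=O(\sqrt{\varepsilon a})$ in $L^\infty_x\mathcal G$. These terms contribute $O(\sqrt{a/\varepsilon}\,(A+P)P)$.
- The term $\varepsilon^{k-1}Z^\nu Q(\tilde R,R)$ contributes $O(HP)$, by (3.2) and (3.5).

We pair $\mathcal V_\nu$ separately with $y_\nu^\perp$ and with $y_\nu-y_\nu^\perp$. For the first pairing, the following crude bound is enough:
$$\|\langle v\rangle\mathcal V_\nu/\sqrt M\|\lesssim A+H+\|S\|_{H^N}. \tag{3.8}$$
To see it, note that $|\mathcal T\log M|\lesssim a\langle v\rangle^3$ and that (3.2) absorbs all powers of $v$. In case (L), (3.2) also controls the $v$-derivative in the commutator. The last term of $\mathcal V_\nu$ carries a factor $\sqrt\varepsilon$, and it involves only the moments of $R_\alpha$, $|\alpha|<N$, and their first derivatives in $(t,x)$. By the moment equations of (3.1), it is $O(A+\|S\|_{H^N})$. This proves (3.8). Since $\|\langle v\rangle^{-1}y_\nu^\perp\|\lesssim P$, the first pairing is $O((A+H+\|S\|_{H^N})P)$.

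The second pairing occurs only for $\beta=0$, and it sees only the moments of $\mathcal V_\alpha$. We have
$$(e+v\times b)\cdot\nabla_vM=-\theta^{-1}(e+u\times b)\cdot(v-u)M .$$
Integrate by parts in $v$ in the commutator, and use (1.6), (3.3), (3.5) and Proposition 3. The moments of $\mathcal V_\alpha+\frac32(Z^\alpha e)\cdot vM$ are then $O(a(A+1))$ in $L^2_x$. So the second pairing equals
$$-\tfrac32\iint Z^\alpha e\cdot vR_\alpha+O\big(a(A^2+1)\big).$$
By Maxwell's equations, the first term is $-\frac12\frac d{dt}\frac3{8\pi}\|Z^\alpha(e,b)\|^2$. Cauchy–Schwarz now gives
$$(A^2)'+c\,\varepsilon^{-1}P^2\le Ca(A^2+1)+C\varepsilon H^2+C\varepsilon\|S\|_{H^N}^2. \tag{3.9}$$

**Step 3: conclusion.** Add $\varepsilon^{4/3}$ times (3.6) to (3.9). The term $C\varepsilon H^2$ is absorbed by $c\,\varepsilon^{1/3}H^2$, and $\varepsilon^{1/3}A^2\le aA^2$. Thus
$$\mathsf E'+c\,\mathsf D\le Ca(\mathsf E+1)+C\varepsilon\|S\|_{H^N}^2 .$$
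Gronwall's inequality and Proposition 3 give the result.

The energy identities used above hold in the stated class. Indeed, for $g=w_\nu Z^\nu h$ or $g=y_\nu$, we have $g\in L^2_{t,x}D\cap\langle v\rangle^{-d/2}L^2$, and the same bounds put $\mathcal Tg$ in the dual space. Cut off radially in $v$, mollify, and apply Friedrichs' commutator lemma. In case (B) the fields are Lipschitz. In case (L) they are bounded, and $\nabla_vg\in L^2$ on bounded velocity sets. ∎

## 4. Proof of Theorem 1

### Comparison of the functionals

We claim that
$$\mathcal E\approx\mathsf E,\qquad\mathcal D\lesssim\mathsf D+a\mathsf E. \tag{4.1}$$
By the Leibniz rule, $Z^\alpha f-y_\alpha$ is a sum of terms $\sqrt\varepsilon\,\pi\,y_{\alpha'}$, where $\pi$ is a polynomial in $v$ with bounded coefficients. Likewise, $Z^\nu f^\perp-y_\nu^\perp$ is a sum of terms $\sqrt\varepsilon\,\pi\,y_{\nu'}^\perp$ and of terms in which an $x$-derivative falls on $\Pi$. The latter are $O(\sqrt\varepsilon\,aA)$ in both $\|\cdot\|$ and $\|\cdot\|_D$.

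For $z=\langle v\rangle^m$, write $z=\lambda\frac z{\lambda+z}+\lambda^{-1}\frac\lambda{\lambda+z}z^2$. Applying (2.4) and optimizing in $\lambda>0$ gives $|zg|_D^2\lesssim|g|_D|z^2g|_D$. Therefore (3.2) yields
$$\varepsilon\|\pi y_\nu\|^2+\varepsilon\|\pi y_\nu^\perp\|^2\lesssim\varepsilon AG\le\varepsilon^{1/3}\mathsf E,\qquad\|\pi y_\nu^\perp\|_D^2\lesssim PH\le\varepsilon^{1/3}\mathsf D .$$
This proves (4.1). Since $P\lesssim H$, the two pairs of functionals define the same class of solutions.

### The linear problem

Fix $\varepsilon$. By (2.1), for large $m\ge2$ the space $\mathbb V=\{g:\nabla_{x,v}g,\ \langle v\rangle^mg\in L^2\}$ embeds in $L^2_xD$. For $\tau>0$, add $\tau(\Delta_{x,v}-\langle v\rangle^{2m})h$ and $\tau\Delta_x(e,b)$ to the right sides of the equations for $h$ and $(e,b)$. Multiply the original spatial operator by $\lambda\in[0,1]$.

Step 1 and the Maxwell energy identity give an a priori estimate, uniform in $\lambda$, in the class
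$$w_\nu Z^\nu h\in L^2_t\mathbb V\cap H^1_t\mathbb V',\qquad(e,b)\in L^2_tH^{N+1}\cap H^1_tH^{N-1}.$$
Here the commutators of the added operator with $w_\nu Z^\nu$ are of lower order. For $\lambda=0$ the system consists of heat equations, one with a confining potential. The method of continuity therefore solves it for $\lambda=1$.

The bounds on $\sup(G+\|(e,b)\|_{H^N})$ and $\int(H^2+J^2)$ are uniform in $\tau$. A weak limit as $\tau\to0$ solves (3.1) in the class of Proposition 4.

### Existence and uniqueness

For small $\varepsilon$, Proposition 4 shows that $(\tilde R,\tilde e,\tilde b)\mapsto(R,e,b)$ preserves the set $\{\sup\mathsf E\le\varepsilon^{-1/6}\}$.

Let $w$ be the weakest weight, namely $w_\nu$ with $|\nu|=N$. For two solutions with the same data, put
$$\Delta^2=\|w(h_1-h_2)\|^2+\|(e_1-e_2,b_1-b_2)\|^2,$$
and define $\tilde\Delta$ in the same way for the inputs. The difference solves (3.1) with the first input, and with $S$ replaced by
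$$\varepsilon^{k-1}Q(\tilde R_1-\tilde R_2,R_2)+\varepsilon^k\big(\tilde e_1-\tilde e_2+v\times(\tilde b_1-\tilde b_2)\big)\cdot\nabla_vR_2 .$$
Multiply this source by $w/\sqrt\mu$ and put $R_2$ in $L^\infty_x$, as in Step 1. The first term is $O(\varepsilon^{k-7/4}\tilde\Delta H_2)$ in $L^2_xD'$. The second is $O(\varepsilon^{k-5/4}\tilde\Delta(H_2+J_2))$ in $\langle v\rangle^{d/2}L^2$. Step 1 without derivatives, together with $Y\gtrsim\varepsilon^{1/2}$, gives
$$(\Delta^2)'\le C\varepsilon^{-1}\Delta^2+C\varepsilon\,\mathsf D_2\,\tilde\Delta^2 .$$
Since $\int\mathsf D_2\lesssim1$, the map is a contraction for the distance $\sup_te^{-Ct/\varepsilon}\Delta$. The set is complete for this distance, by weak lower semicontinuity.

The fixed point solves (1.1), and (1.4) follows from Proposition 4 and (4.1). For uniqueness, take the fixed point as the first solution, any other solution as the second, and apply Gronwall's inequality with $\tilde\Delta=\Delta$. By Proposition 3, the left side of (1.5) is $O(\varepsilon^{2/3}+\varepsilon^{k-N/2})=O(\varepsilon^{2/3})$.

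### Positivity

We estimate the negative part, as in [2]. Write $g=F/\sqrt\mu=g_+-g_-$ and $g_0=M/\sqrt\mu$. Test
$$\mathcal Tg+\frac{E\cdot v}{2\theta_c}g=\varepsilon^{-1}\Gamma(g,g)$$
against $-e^{-2\varepsilon\langle x\rangle}w^2g_-$. By (3.3), the term $Y\langle v\rangle^d$ dominates the electric terms and the derivative of the spatial weight. Moreover,
$$-\Gamma(g,g)=-\Gamma(g_+,g_+)-Lg_-+\Gamma(g_+-g_0,g_-)+\Gamma(g_-,g-g_0).$$
We have $(\Gamma(g_+,g_+),w^2g_-)\ge0$: it vanishes in case (L), and only the gain term survives in case (B). Also $|g_+-g_0|\le|g-g_0|$ and $\sup_x|w(g-g_0)|_2\lesssim\varepsilon^{2/3}$. Lemma 2(a), (c) therefore give
$$\frac d{dt}\|e^{-\varepsilon\langle x\rangle}wg_-\|^2\le C_\varepsilon\Big(1+\sup_x|w(g-g_0)|_D^2\Big)\|e^{-\varepsilon\langle x\rangle}wg_-\|^2 .$$
The coefficient is integrable in time, so $g_-=0$. This proves Theorem 1, given Proposition 3. ∎

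## 5. The coefficients

### 5.1. The microscopic equation

Let $\mathcal G^\perp$ be the space of microscopic elements of $\mathcal G$. It does not depend on $M$.

**Lemma 5.** *The map $Q:\mathcal G\times\mathcal G\to\mathcal G^\perp$ is continuous. The operator $\mathcal L_M=-\mathcal Q(M,\cdot)$ is invertible on $\mathcal G^\perp$, and its inverse is smooth in $(\rho,u,\theta)$.*

*Proof.* By Lemma 2(a), (2.1) and the Leibniz rule, $\langle v\rangle^{-1}w\mu^{-1/2}\partial^\beta Q(\Phi_1,\Phi_2)\in H^{-1}$ for all $\beta$ and all admissible $w$. This gives the first claim.

By (2.2) and Lemma 2(b), $L$ is bounded and coercive on the microscopic subspace of $D$. So for $\Psi\in\mathcal G^\perp$, the Lax–Milgram theorem gives a unique microscopic solution $\Phi=\sqrt\mu\,g$ of $\mathcal L_M\Phi=\Psi$, with $g\in D$. By Lemma 2(b), (c), the operator $L+C\mathbf 1_{|v|\le C}$ is an isomorphism $w^{-1}D\to w^{-1}D'$ for every admissible $w$. Uniqueness for $w=1$ then shows that $wg\in D$.

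If $\tau$ is a translation in $v$, then $\tau\Phi-\Phi$ is microscopic and
$$\mathcal L_M(\tau\Phi-\Phi)=\tau\Psi-\Psi+\mathcal Q(\tau M-M,\tau\Phi).$$
Difference quotients and induction now bound all derivatives of $\Phi$, with an arbitrarily small decrease of $q$ at each step. Smoothness in the parameters follows from the resolvent identity. ∎

### 5.2. The macroscopic equation

With the entropy $\eta=\log(\theta^{3/2}/\rho)$, the fluid equations are
$$\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad\partial_t\eta+u\cdot\nabla\eta=0,$$
$$\partial_tu+\nabla\big(\tfrac12|u|^2+\tfrac52\theta\big)-\theta\nabla\eta+E+u\times(B-\nabla\times u)=0 .$$
Let $V=(\dot\rho,\dot u,\dot\eta,\dot E,\dot B)$ solve the Euler–Maxwell system linearized at the background, including the constraints, with a source $g=(g_u,g_\eta)$ in the equations for $\dot u$ and $\dot\eta$. We split $V$ into a dispersive and a transported part; compare [14].

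**Lemma 6.** *Let $2\le m\le N+4k$. On any interval $[0,T]$ we can write $V=V^{\rm d}+V^{\rm t}$ so that, uniformly in $T$ and for $2\le r\le6$,*
$$\|V\|_{L^\infty H^m}+\|V^{\rm d}\|_{L^2W^{m-2,6}}+\|V^{\rm d}\|_{L^4W^{m-1,3}}\lesssim\|V(0)\|_{H^m}+\|g\|_{L^1H^m},$$
$$\|V^{\rm t}\|_{L^\infty W^{m-1,r}}\lesssim\|V(0)\|_{H^m}+\|g\|_{L^1W^{m-1,r}} .$$

*Proof.* The system is symmetrizable hyperbolic. At the constant state it reads $\partial_tV+\mathbb AV=0$, that is,
$$\partial_t\dot\rho+\nabla\cdot\dot u=0,\qquad\partial_t\dot u+\nabla(c_1\dot\rho+c_2\dot\eta)+\dot E=0,\qquad\partial_t\dot\eta=0,$$
$$\partial_t\dot E-\nabla\times\dot B=4\pi\dot u,\qquad\partial_t\dot B+\nabla\times\dot E=0,$$
with $c_1=\frac{10}9$ and $c_2=\frac49$. This flow conserves the symmetrizing energy. By (1.6), the deviation of the true coefficients from these is integrable in time. This gives existence and the $H^m$ bound. It also bounds $\partial_tV+\mathbb AV$ in $L^1H^{m-1}$ by the same quantity.

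Put $\Omega=\dot B-\nabla\times\dot u$. The background has constant entropy and $B_0=\nabla\times u$, so
$$\partial_t\dot\eta+u\cdot\nabla\dot\eta=g_\eta,\qquad\partial_t\Omega-\nabla\times(u\times\Omega)=-\nabla\theta\times\nabla\dot\eta-\nabla\times g_u .$$
Since $\nabla\cdot\Omega=0$, these are transport equations with time-integrable coefficients. They bound $\|\dot\eta\|_{W^{m-1,r}}+\|\Omega\|_{W^{m-2,r}}$ by the right side of the second estimate. Define
$$\chi=c_2(4\pi-c_1\Delta)^{-1}\dot\eta,\qquad\Xi=(4\pi-\Delta)^{-1}\Omega,\qquad V^{\rm t}=(\Delta\chi,\,-\nabla\times\Xi,\,\dot\eta,\,-4\pi\nabla\chi,\,4\pi\Xi).$$
The second estimate follows from $L^r$ elliptic regularity.

Directly from the definition, $\mathbb AV^{\rm t}=0$ and $(\mathbb AV)^{\rm t}=0$. Moreover, $V^{\rm d}=V-V^{\rm t}$ satisfies the constraints and has $\dot\eta=\Omega=0$. On this subspace, $-\mathbb A^2$ equals $4\pi-c_1\Delta$ on the density and the curl-free parts, and $4\pi-\Delta$ on the divergence-free parts.

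We use the endpoint Klein–Gordon Strichartz estimate [16, 18]: for each $c>0$,
$$\|e^{it\sqrt{4\pi-c\Delta}}\varphi\|_{L^2(\mathbb R;L^6(\mathbb R^3))}\lesssim\|\varphi\|_{H^{1}} .$$
Duhamel's formula for $\partial_tV^{\rm d}+\mathbb AV^{\rm d}=(\partial_tV+\mathbb AV)^{\rm d}$ gives the $L^2W^{m-2,6}$ bound. The $L^4W^{m-1,3}$ bound follows from the Gagliardo–Nirenberg inequality
$$\|\varphi\|_{W^{m-1,3}}^2\lesssim\|\varphi\|_{W^{m-2,6}}\|\varphi\|_{H^m}. \tag{5.1}$$
∎

### 5.3. Proof of Proposition 3

Let $m_n=N+4k-2n+2$. A hat on a quantity of order $n$ denotes multiplication by $\varepsilon^{n/2}=T^{-3n/2}$. Put $X_n=(\hat F_n,\hat E_n,\hat B_n)$. From now on, $i,j\ge1$ in all sums.

The first equation in (1.3) becomes
$$\hat F_n^\perp=\mathcal L_M^{-1}\Big(\sum_{i+j=n}Q(\hat F_i,\hat F_j)-T^{-3/2}\hat{\mathcal N}_{n-1}\Big). \tag{5.2}$$
Regard $\Pi\hat F_n$ as a variation of the Maxwellian. Then the second equation in (1.3), together with Maxwell's equations, is the system of Lemma 6, with data $O(T^{-3n/2})$ in $H^{m_n}$. Its source $g_n$ is a smooth matrix function of $U_0$ applied to
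$$-\nabla_x\cdot\int v\psi\hat F_n^\perp\,dv+\sum_{i+j=n}\int\psi\,\hat K_i\cdot\nabla_v\hat F_j\,dv. \tag{5.3}$$
This expression vanishes for $\psi=1$. Equations (5.2) and (5.3) determine the $X_n$ successively.

The norm $\|X\|_{(m)}=\sup_{[0,T]}\sum_{l\le m}\|\partial_t^lX\|_{H^{m-l}}$ is an algebra norm for $m\ge2$. We prove by induction that
$$
\begin{aligned}
\|X_n\|_{(m_n)}+\|X_n\|_{L^2W^{m_n-2,6}}&\lesssim T^{-1/2}&&(n\ge1),\\
\|X_n\|_{L^2W^{m_n-1,3}}&\lesssim T^{-1/2}&&(n\ge2),\\
\|X_n\|_{L^\infty H^{m_n}}&\lesssim T^{-1}&&(n\ge3).
\end{aligned}\tag{5.4}
$$

By (5.2), Lemma 5 and the induction hypothesis,
$$\|\hat F_n^\perp\|_{(m_n+1)}+\|g_n\|_{(m_n)}\lesssim T^{-1}.$$
By Sobolev embedding, $\hat F_n^\perp$ therefore satisfies all the bounds in (5.4). Time derivatives of the macroscopic part and of the fields are recovered from their equations, so only spatial norms remain.

For $n\ge2$, the source $g_n$ is $O(T^{-2})$ in $L^\infty H^{m_n}$, apart from terms bilinear in $(X_i,X_j)$, $i+j=n$. These terms contain at most one $x$-derivative.

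*The case $n=1$.* By (1.2) and (1.6),
$$\|g_1\|_{H^{m_1}}\lesssim T^{-3/2},\qquad\|g_1\|_{W^{m_1-1,6}}\lesssim T^{-3/2}(1+t)^{-2/3}.$$
Lemma 6 with $r=6$ gives (5.4). By (5.1), we also have $\|X_1\|_{L^2W^{m_1-1,3}}\lesssim T^{-1/4}$.

*The case $n=2$.* Since $m_2=m_1-2$, Hölder's inequality gives
$$\|g_2\|_{L^1H^{m_2}}\lesssim T^{-1}+\|X_1\|_{L^2W^{m_1-2,6}}\|X_1\|_{L^2W^{m_1-1,3}}\lesssim T^{-3/4},$$
$$\|g_2\|_{L^1W^{m_2-1,3}}\lesssim T^{-1}+\|X_1\|^2_{L^2W^{m_1-2,6}}\lesssim T^{-1}.$$
Lemma 6 with $r=3$ gives $\|X_2\|_{L^\infty H^{m_2}}\lesssim T^{-3/4}$ and
$$\|X_2\|_{L^2W^{m_2-1,3}}\lesssim T^{1/4}T^{-3/4}+T^{1/2}T^{-1}\lesssim T^{-1/2}.$$
The $L^6$ bound follows from $W^{1,3}\subset L^6$.

*The case $n\ge3$.* If $i+j=n$ and $i\le j$, then $j\ge2$. Hence
$$\|g_n\|_{L^1H^{m_n}}\lesssim T^{-1}+\sum_{i+j=n,\ i\le j}\|X_i\|_{L^2W^{m_i-2,6}}\|X_j\|_{L^2W^{m_j-1,3}}\lesssim T^{-1}.$$
Lemma 6 gives the last line of (5.4). Sobolev embedding gives the other spatial bounds. The induction is complete.

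Since $m_n\ge N+4$ and $\varepsilon^{n/2}T^{-1/2}\le\varepsilon^{2/3}$, the first estimate of Proposition 3 follows. By (1.3),
$$S=-\varepsilon^{-1/2}\hat{\mathcal N}_{2k-1}+\sum_{\substack{i+j\ge2k\\ i,j\le2k-1}}\varepsilon^{(i+j)/2-k}\Big(\hat K_i\cdot\nabla_v\hat F_j+\varepsilon^{-1}Q(\hat F_i,\hat F_j)\Big).$$
Only the terms $\hat K_i\cdot\nabla_v\hat F_j$ can have nonzero moments. They have zero mass, and they are $O(T^{-1})=O(\varepsilon^{1/3})$ in $H^N$.

Next, $\|\hat{\mathcal N}_{2k-1}\|_{L^2H^N}\lesssim T^{1/2}T^{-1/2}=1$. Finally, $k\ge3$ forces one index in each product, say $j$, to be at least $3$. The $L^2H^N$ norm of that product is then bounded by
$$C\|X_i\|_{L^2W^{N,6}}\|X_j\|_{L^\infty W^{N,3}}\lesssim T^{-3/2}=\varepsilon^{1/2}.$$
Hence $\|S\|_{L^2H^N}\lesssim\varepsilon^{-1/2}$. This proves Proposition 3 and completes the proof of Theorem 1. ∎
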